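\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{Examples}{\begin{examples}\rm}{\end{examples}}
\newenvironment{Remarks}{\begin{remarks}\rm}{\end{remarks}}
\newcommand{\qed}{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}
\newenvironment{proof}{\par\medskip\noindent{\it Proof}.}{\qed}
\newcommand{\ang}[1]{\left<#1\right>}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bO}{\beta\Omega}
\newcommand{\car}{ca^+_r({\cal F})}

\title{Sup-representation of increasing convex functionals\\ on K-analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

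\begin{document}
\maketitle

\begin{abstract}
We determine all completely regular K-analytic spaces on which continuity from below forces an increasing convex functional of bounded continuous functions to have a sup-representation with countably additive measures. The criterion is a Baire property of the closed subsets. A completely regular Souslin space meets it if and only if it is hereditarily Baire, and a Borel subset of a Polish space if and only if it is Polish. We deduce that the sup-representation theorem of Cheridito, Kupper and Tangpi for functionals of Borel functions holds on every K-analytic space under continuity from below alone. On general Hausdorff spaces we prove it under a condition which is weaker than theirs and is satisfied by every representable functional.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a non-empty Hausdorff space with Borel $\sigma$-algebra ${\cal F}$. We write $C_b \subseteq U_b \subseteq B_b$ for the bounded real functions on $\Omega$ that are continuous, upper semicontinuous and Borel measurable, respectively. The set $\car$ consists of the finite measures on ${\cal F}$ that are {\sl regular}, meaning inner regular with respect to compact sets. Given an increasing convex functional $\phi$ from $C_b$ or $B_b$ to $\R \cup \{+\infty\}$, we put $\ang{f,\mu} := \int f d\mu$ and
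\[
\phi^*_{C_b}(\mu) := \sup_{f \in C_b} \left(\ang{f,\mu} - \phi(f)\right), \qquad
\hat\phi(f) := \sup_{\mu \in \car} \left(\ang{f,\mu} - \phi^*_{C_b}(\mu)\right).
\]
Our subject is the sup-representation
\begin{equation} \label{rep}
\phi(f) = \hat\phi(f) \quad \mbox{for all } f \in C_b.
\end{equation}
It implies that on $C_b$, $\phi$ has the {\sl Fatou property}: $\phi(f) \le \liminf_n \phi(f_n)$ whenever a uniformly bounded sequence $(f_n)$ converges pointwise to $f$. In particular, $\phi$ is {\sl continuous from below} on $C_b$: $\phi(f_n) \uparrow \phi(f)$ whenever $f_n \uparrow f$ pointwise.

Two converses are known. Cheridito, Kupper and Tangpi \cite[Theorem 1.7]{CKT} obtained \eqref{rep} on any Hausdorff space, for functionals that are defined on $B_b$ and continuous from below along one fixed sequence of compact sets. Delbaen \cite{D1,D2} proved that on a Polish space, \eqref{rep} holds for every real-valued increasing convex functional on $C_b$ that is continuous from below; see also Nendel \cite{N}. This paper finds the exact range of the second result among completely regular K-analytic spaces and removes the fixed sequence of compact sets from the first.

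A Hausdorff space is {\sl Souslin} if it is a continuous image of a Polish space. It is {\sl K-analytic} if it is a continuous image of a closed subset of $\N^{\N} \times L$ for some compact Hausdorff space $L$. Souslin spaces, $\sigma$-compact spaces and Lindel\"of \v{C}ech-complete spaces are K-analytic, and K-analytic spaces are Lindel\"of; see \cite{RJ}. A {\sl zero set} is a set of the form $\{f=0\}$ with $f$ continuous and real-valued. We consider the following condition on $\Omega$:

\begin{itemize}
\item[{\bf (H)}]
If countably many zero sets cover a non-empty closed set $F \subseteq \Omega$, then one of them contains a non-empty relatively open subset of $F$.
\end{itemize}
It holds if $\Omega$ is {\sl hereditarily Baire}, that is, if all closed subsets of $\Omega$ are Baire spaces. Our main result is the following.

\begin{theorem} \label{thm:main}
For a completely regular K-analytic space $\Omega$, the following are equivalent:
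\begin{itemize}
\item[{\rm (i)}] $\Omega$ satisfies {\rm (H)}.
\item[{\rm (ii)}] Every increasing convex functional $\phi \colon C_b \to \R \cup \{+\infty\}$ that is continuous from below has the representation \eqref{rep}.
\item[{\rm (iii)}] For every increasing sublinear functional $\phi \colon C_b \to \R$ with the Fatou property, there is a finite countably additive measure $\mu$ on $\sigma(C_b)$ such that $\ang{f,\mu} \le \phi(f)$ for all $f \in C_b$.
\end{itemize}
\end{theorem}

So either continuity from below yields the full representation, or even the Fatou property does not guarantee a single countably additive minorant. The negative half needs no analyticity:

\begin{proposition} \label{prop:neg}
Let $\Omega$ be a completely regular space which is not Lindel\"of or violates {\rm (H)}. Then there is an increasing sublinear functional $\phi \colon C_b \to \R$ with the Fatou property such that $\phi(f+m) = \phi(f)+m$ for all $f \in C_b$ and $m \in \R$, and $\phi^*_{C_b}(\mu) = +\infty$ for all $\mu \in \car$.
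\end{proposition}

Let us say that $\Omega$ has the {\sl representation property} if it satisfies (ii) of Theorem \ref{thm:main}.

\begin{corollary} \label{cor:Souslin}
A completely regular Souslin space has the representation property if and only if it is hereditarily Baire. A Borel or, more generally, coanalytic subset of a Polish space has it if and only if it is Polish.
\end{corollary}

\begin{Examples} \label{ex} $\mbox{}$\\
{\bf 1. (Non-metrizable spaces)}
Every Lindel\"of \v{C}ech-complete space is hereditarily Baire and so has the representation property. Next, let $\Omega$ be the closed unit ball of a separable Banach space with the weak topology. It is a Souslin space, and by \cite{EW} it is hereditarily Baire exactly if the Banach space has the point of continuity property (each non-empty weakly closed bounded set has a point at which its weak and norm topologies agree). Hence the ball of $l^1$, which is not metrizable, has the representation property, while the ball of $c_0$, which is metrizable, does not.\\[2mm]
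{\bf 2. (Meager spaces)}
The representation property fails for $\mathbb{Q}$, for the Lipschitz paths in $C[0,1]$ with the sup-norm, and for every infinite-dimensional separable Banach space with the weak topology. All of them are Souslin spaces that are meager in themselves.\\[2mm]
{\bf 3. (Beyond K-analytic spaces)}
Let $\Omega \subseteq [0,1]$ be a Bernstein set. It is Lindel\"of and hereditarily Baire, and its compact subsets are countable. Outer Lebesgue measure is an atomless probability measure on ${\cal F}$. The corresponding integral is continuous from below but is not given by a regular measure. So K-analyticity cannot be omitted from the implication (i) $\Rightarrow$ (ii). For general completely regular spaces we only have the necessary conditions of Proposition \ref{prop:neg}.
\end{Examples}

We now turn to increasing convex functionals $\phi \colon B_b \to \R \cup \{+\infty\}$. In \cite{CKT} it is assumed that for some increasing sequence $(K_m)$ of compact sets one of the following holds, where $(f_n)$ ranges over the increasing sequences in $B_b$ and $f$ over $B_b$:
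\begin{itemize}
\item[{\bf (C)}] $\phi$ is real-valued, and $\phi(f_n) \uparrow \phi(f)$ if $f_n = f$ on $K_m$ for all $n \ge m$.
\item[{\bf (D)}] $\phi(f_n) \uparrow \phi(f)$ if $|f_n - f| \le 1/m$ on $K_m$ for all $n \ge m$.
\end{itemize}
Both force $\phi(f)$ to depend only on the values of $f$ on $\bigcup_m K_m$. The next two conditions do not:
\begin{itemize}
\item[{\bf (E)}] For each $f \in U_b$ there is an increasing sequence $(K_n)$ of compact sets, which may depend on $f$, such that $\phi(f - 1/n - 1_{K_n^c}) \uparrow \phi(f)$.
\item[{\bf (F)}] $\Omega$ is K-analytic, and $\phi$ is continuous from below on $B_b$.
\end{itemize}
Following \cite{CKT}, we set $\phi_r(f) := \sup\{\phi(g) : g \in U_b,\ g \le f\}$, call $\phi$ {\sl lower regular} if $\phi = \phi_r$, and define $\phi^*_{U_b}$ like $\phi^*_{C_b}$ with $U_b$ in place of $C_b$.

\begin{theorem} \label{thm:Borel}
Let $\Omega$ be a Hausdorff space and $\phi \colon B_b \to \R \cup \{+\infty\}$ increasing and convex. Each of {\rm (C)} and {\rm (D)} implies {\rm (E)}. If {\rm (E)} or {\rm (F)} holds, then
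\begin{equation} \label{three}
\phi = \hat\phi \mbox{ on } C_b, \qquad \phi \le \hat\phi \mbox{ on } U_b, \qquad \phi_r \le \hat\phi \mbox{ on } B_b,
\end{equation}
and the two inequalities are equalities if and only if
\begin{equation} \label{conj}
\phi^*_{C_b}(\mu) = \phi^*_{U_b}(\mu) \quad \mbox{for all } \mu \in \car.
\end{equation}
If {\rm (F)} holds and $\Omega$ is a Souslin space, then $\phi \le \hat\phi$ on all of $B_b$.
\end{theorem}

This contains Theorem 1.7 of \cite{CKT}, and it leads to necessary and sufficient conditions:

\begin{corollary} \label{cor:iff}
Let $\Omega$ be a Hausdorff space.
\begin{itemize}
\item[{\rm (i)}] An increasing convex functional on $C_b$ satisfies \eqref{rep} if and only if it has an increasing convex extension to $B_b$ with property {\rm (E)}. If $\Omega$ is K-analytic, {\rm (E)} can be replaced by continuity from below.
\item[{\rm (ii)}] An increasing convex functional $\phi$ on $B_b$ equals $\hat\phi$ on $B_b$ if and only if it is lower regular and satisfies {\rm (E)} and \eqref{conj}. If $\Omega$ is Souslin, this holds if and only if $\phi$ is continuous from below and satisfies \eqref{conj}.
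\end{itemize}
\end{corollary}

\begin{Remarks} $\mbox{}$\\
{\bf 1.} The functional $f \mapsto \sup_\Omega f$ satisfies (E) on every Hausdorff space, but (C) or (D) only if $\Omega$ is $\sigma$-compact.\\[2mm]
{\bf 2.} It is essential in Theorem \ref{thm:Borel} that $\phi$ is defined beyond $C_b$. On $\mathbb{Q}$, the functional of Proposition \ref{prop:neg} satisfies (C) and (D) for continuous $f_n$ and $f$, with any compact sets $K_m \uparrow \mathbb{Q}$, and yet it has no countably additive minorant.\\[2mm]
{\bf 3.} Condition \eqref{conj} is not automatic. On $[0,1]$, the essential supremum modulo meager sets (see Section 6 of \cite{D1}) satisfies (E) and (F), but $\phi(1_{\{0\}}) = 0 < 1 = \hat\phi(1_{\{0\}})$.
\end{Remarks}

The work closest to Theorem \ref{thm:main} is \cite{D1,D2}. From there we take the idea of applying Baire's theorem to the epigraph of the conjugate on a compactification, and Lemma \ref{lem:compact} below is Delbaen's density lemma, adapted to infinite values. For a Polish space this lemma finishes the proof, because the remainder of the compactification is $\sigma$-compact. The task here is to control remainders that are not $\sigma$-compact and need not be Borel. We do this with a tree construction modeled on the dichotomies of Hurewicz \cite{H} and Kechris, Louveau and Woodin \cite{KLW}, combined with a variant of the classical rank argument for the measurability of analytic sets. Nendel \cite{N} showed that on Polish spaces, continuity from below of a monotone, not necessarily convex, functional is equivalent to lower semicontinuity in the mixed topology, and also to a condition on $C_b$ that resembles (E). In domain theory, Scott-continuous sublinear functionals of lower semicontinuous functions have been represented by valuations on a class of spaces containing the \v{C}ech-complete ones \cite{BGJL}, and Example 6.40 of \cite{GL} shows that over $\mathbb{Q}$ the Scott topology is strictly finer than the topology generated by integrals. The second part of Corollary \ref{cor:Souslin} parallels Preiss' description \cite{P} of the coanalytic metric spaces on which Prokhorov's theorem holds.

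Section \ref{sec:cont} establishes the implication (i) $\Rightarrow$ (ii) of Theorem \ref{thm:main}. Section \ref{sec:neg} contains the proofs of Proposition \ref{prop:neg}, the remaining implications and Corollary \ref{cor:Souslin}. Theorem \ref{thm:Borel} and Corollary \ref{cor:iff} are proved in Section \ref{sec:Borel}.

\section{Derivation of sup-representations on $C_b$}
\label{sec:cont}

Let $\Sigma$ be the set of finite sequences in $\N = \{1,2,\dots\}$, including the empty sequence $\emptyset$. We write $sn$ for $s \in \Sigma$ followed by $n \in \N$, and $\sigma|n$ for the first $n$ terms of $\sigma \in \N^\N$. A {\sl scheme} is a family of sets $(A_s)_{s \in \Sigma}$, and its {\sl kernel} is $\bigcup_\sigma \bigcap_{n \ge 1} A_{\sigma|n}$. By $A_{\le s}$ we denote the finite union of the sets $A_r$ for which $r$ has the same length as $s$ and $r \le s$ termwise. If the scheme is {\sl decreasing}, that is, $A_{sn} \subseteq A_s$, then by K\"onig's lemma the kernel contains $\bigcap_n A_{\le \sigma|n}$ for every $\sigma$. The kernel of a scheme of locally closed sets will be called an {\sl ${\cal A}$-set}. We use the following classical facts; see Sections 2, 25 and 29 of \cite{K}.

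\begin{itemize}
\item Forming kernels is an idempotent operation. It preserves the Baire property in any topological space and measurability for any complete finite measure. The analytic subsets of a Polish space are the kernels of schemes of closed sets. It follows that the ${\cal A}$-sets are stable under countable unions and intersections, and that they include all Borel sets and all preimages of analytic sets under Borel maps.
\item A {\sl tree} is a subset of $\Sigma$ that is closed under initial segments. For a tree $T$, let $T^0 := T$, $T^{\alpha+1} := \{s : sn \in T^\alpha \mbox{ for some } n\}$, and take intersections at limit ordinals. Then $T$ is {\sl well-founded}, that is, has no infinite branch, if and only if $T^\alpha$ is empty for some countable $\alpha$. The least such $\alpha$ is the {\sl rank} of $T$. Write $R \preceq T$ if there is a map from $R$ to $T$ preserving proper extension. This relation between trees is an analytic subset of $2^\Sigma \times 2^\Sigma$. If $T$ is well-founded of rank $\alpha$, then $R \preceq T$ if and only if $R^\alpha$ is empty.
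\end{itemize}

For completely regular $\Omega$ we identify $C_b$ with $C(\bO)$, where $\bO$ is the Stone--\v{C}ech compactification. If $\Omega$ is also Lindel\"of and $Z \subseteq \bO \setminus \Omega$ is compact, there is a continuous function
\begin{equation} \label{w}
w \colon \bO \to [0,1] \quad \mbox{with } w = 0 \mbox{ on } Z \mbox{ and } w > 0 \mbox{ on } \Omega.
\end{equation}
Indeed, $\Omega$ is covered by countably many sets $\{g_i > 0\}$ with $g_i \colon \bO \to [0,1]$ continuous and zero on $Z$, and one can take $w = \sum_i 2^{-i} g_i$.

For the rest of this section, $\Omega$ is completely regular and K-analytic, say $\Omega = p(P)$ with $P \subseteq \N^\N \times L$ closed and $p$ continuous. Let $E_s$ be the closure in $\bO$ of $\{p(\sigma,l) : (\sigma,l) \in P,\ \sigma \mbox{ extends } s\}$. Since $L$ is compact, $\bigcap_n E_{\sigma|n} = p(P \cap (\{\sigma\} \times L))$. So $(E_s)$ is a decreasing scheme of compact sets with $E_\emptyset = \bO$ and kernel $\Omega$.

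We also fix an increasing convex $\phi \colon C_b \to \R \cup \{+\infty\}$ that is continuous from below. As \eqref{rep} is trivial for $\phi \equiv +\infty$, we exclude this case. Since $\phi(f - 1/n) \uparrow \phi(f)$, the functional is lower semicontinuous in the sup-norm. Let $S$ be the epigraph of its conjugate on $C(\bO)^*$, equipped with the product of the weak$^*$ topology and the topology of $\R$. We write its elements as $z = (\mu_z,c_z)$. Because $\phi$ is increasing, each $\mu_z$ is a non-negative regular measure on $\bO$. Hence $S$ is locally compact, and in particular a Baire space. The Fenchel--Moreau theorem gives
\[
\phi(f) = \sup_{z \in S} \ell_z(f), \quad \mbox{where } \ell_z(f) := \ang{f,\mu_z} - c_z.
\]
Let $\pi \colon S \times \bO \to \bO$ be the projection. For $A \subseteq S \times \bO$, put $A_z := \{x : (z,x) \in A\}$. We call $A$ {\sl negligible} if $\{z \in S : \mu_z^*(A_z) > 0\}$ is meager, where $\mu_z^*$ denotes outer measure. The negligible sets form a $\sigma$-ideal.

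\begin{lemma} \label{lem:compact}
If $Z \subseteq \bO \setminus \Omega$ is compact, then $\pi^{-1}(Z)$ is negligible.
\end{lemma}

\begin{proof}
For $\varepsilon > 0$, the set $S_\varepsilon := \{z \in S : \mu_z(Z) < \varepsilon\}$ is convex and open in $S$. It suffices to show that it is dense. Let $f \in C_b$, $a < \phi(f)$ and $M > 0$. With $w$ from \eqref{w}, one has $f - M(1-w)^n \uparrow f$ on $\Omega$. So there is a $z \in S$ with
\begin{equation} \label{penalty}
\ell_z(f) > a + M \mu_z(Z).
\end{equation}
Taking $f$ with $\phi(f) < +\infty$, $a = \phi(f) - 1$ and $M = 2/\varepsilon$, we find a point $z_0 \in S_{\varepsilon/2}$.

Now let $f \in C_b$ be arbitrary and $\ell_{z_0}(f) < a < \phi(f)$. Put $d := a - \ell_{z_0}(f)$ and choose $z$ as in \eqref{penalty} for $M = 2d/\varepsilon$. Then $\lambda := d/(\ell_z(f) - \ell_{z_0}(f))$ lies in $(0,1)$, and $\lambda \mu_z(Z) \le d/M = \varepsilon/2$. So $z' := \lambda z + (1-\lambda) z_0$ belongs to $S_\varepsilon$, and $\ell_{z'}(f) = a$. This proves $\phi = \sup_{z \in S_\varepsilon} \ell_z$. The closure of $S_\varepsilon$ is therefore the epigraph of a proper weak$^*$ lower semicontinuous convex function with conjugate $\phi$. By the Fenchel--Moreau theorem, it equals $S$.
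\end{proof}

Negligibility is a local property:

\begin{lemma} \label{lem:local}
A set $A \subseteq S \times \bO$ is negligible if each of its points has an open neighborhood $O$ such that $A \cap O$ is negligible.
\end{lemma}

\begin{proof}
For open $O \subseteq S \times \bO$, the function $z \mapsto \mu_z(O_z)$ is lower semicontinuous. Indeed, if $\mu_{z_0}(O_{z_0}) > t$, there is a continuous $g \colon \bO \to [0,1]$ with support in $O_{z_0}$ and $\ang{g,\mu_{z_0}} > t$, and both properties persist for $z$ near $z_0$.

The open sets $O$ for which $A \cap O$ is negligible form an upward directed family ${\cal O}$, whose union $U$ contains $A$. Fix $\varepsilon > 0$ and a non-empty, relatively compact open set $W \subseteq S$. Then $m := \sup_{z \in W} \mu_z(U_z)$ is finite. Since the measures $\mu_z$ are regular, there is an $O \in {\cal O}$ for which the open set $W' := \{z \in W : \mu_z(O_z) > m - \varepsilon\}$ is non-empty. On $W'$ one has $\mu_z^*(A_z) \le \mu_z^*((A \cap O)_z) + \varepsilon$. So $\{z : \mu_z^*(A_z) > \varepsilon\}$ has meager intersection with $W'$. As $W$ varies, the sets $W'$ have dense union. By the Banach category theorem, $\{z : \mu_z^*(A_z) > \varepsilon\}$ is meager.
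\end{proof}

Condition (H) refers to zero sets, so we next enlarge the sets $E_s$ to zero sets while keeping the information we need.

\begin{lemma} \label{lem:q}
For every compact set $S_0 \subseteq S$ there is a continuous map $q \colon \bO \to [0,1]^\N$ with the following properties, where $D_s := q^{-1}(q(E_s))$:
\begin{itemize}
\item[{\rm (i)}] $q(\bigcap_{s \in J} E_s) = \bigcap_{s \in J} q(E_s)$ for every non-empty finite $J \subseteq \Sigma$.
\item[{\rm (ii)}] Let $s_1,\dots,s_m \in \Sigma$. If some $z \in S_0$ satisfies $\mu_z(\bO \setminus D_{\le s_j}) \le 1/j$ for all $j \le m$, then some $z' \in S_0$ satisfies $\mu_{z'}(\bO \setminus E_{\le s_j}) \le 1/j$ for all $j \le m$.
\end{itemize}
\end{lemma}

\begin{proof}
All functions in this proof are continuous maps from $\bO$ to $[0,1]$. Consider $s_1,\dots,s_m$ for which no $z'$ as in (ii) exists. For each $z \in S_0$ there are then an index $j \le m$ and a function $g$ vanishing on $E_{\le s_j}$ such that $\ang{g,\mu_z} > 1/j$. By compactness, finitely many pairs $(j,g)$ serve for all $z \in S_0$. Collect these functions, for all such $s_1,\dots,s_m$, together with the constant $0$ in a countable set ${\cal G}_0$. A coordinate of $q$ that vanishes on $E_{\le s}$ also vanishes on $D_{\le s}$. Hence (ii) holds as soon as all members of ${\cal G}_0$ are coordinates of $q$.

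Given a countable set ${\cal G}_k$, let ${\cal C}_k$ consist of the finite intersections of sets $\{a \le g \le b\}$ with $g \in {\cal G}_k$ and $a,b \in \mathbb{Q}$. Whenever $C \in {\cal C}_k$ is disjoint from a finite intersection $\bigcap_{s \in J} E_s$, a partition of unity provides functions $g_s$, $s \in J$, with $g_s = 0$ on $E_s$ and $\sum_{s \in J} g_s > 0$ on $C$. Add them to ${\cal G}_k$ to form a countable set ${\cal G}_{k+1}$. Let the coordinates of $q$ enumerate $\bigcup_k {\cal G}_k$.

Suppose $y \in \bigcap_{s \in J} q(E_s)$ and the fiber $q^{-1}(y)$ is disjoint from $\bigcap_{s \in J} E_s$. By compactness, so is some $C \in \bigcup_k {\cal C}_k$ containing the fiber. Each of the corresponding functions $g_s$ is constant on the fiber, and the constant is $0$ because the fiber meets $E_s$. This contradicts $\sum_s g_s > 0$ on $C$ and proves (i).
\end{proof}

The sets $D_s$ form a decreasing scheme of zero sets of $\bO$. By compactness, its kernel is $q^{-1}(q(\Omega))$. We denote the complement of this kernel by
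\[
Y := \bO \setminus q^{-1}(q(\Omega)) \subseteq \bO \setminus \Omega.
\]
Note that $q^{-1}(q(Y)) = Y$. The following is the central step.

\begin{proposition} \label{prop:key}
Assume {\rm (H)} and let $q$ be as in Lemma \ref{lem:q}. Then every ${\cal A}$-set $N$ of $S \times \bO$ with $\pi(N) \subseteq Y$ is negligible.
\end{proposition}

\begin{proof}
Step 1: We show that for every non-negligible $A \subseteq S \times \bO$ there is a $\sigma \in \N^\N$ such that $A \cap \pi^{-1}(D_{\sigma|n})$ is non-negligible for all $n$.

Let $F$ be the closed set of all $x \in \bO$ such that $A \cap \pi^{-1}(W)$ is non-negligible for every open $W \ni x$. By Lemma \ref{lem:local}, $A \setminus \pi^{-1}(F)$ is negligible. Hence $F$ is non-empty, and
\begin{equation} \label{support}
A \cap \pi^{-1}(W) \mbox{ is non-negligible if } W \neq \emptyset \mbox{ is relatively open in } F.
\end{equation}
By Lemma \ref{lem:compact}, the closure of each such $W$ meets $\Omega$. Since $F$ is a regular space, $F \cap \Omega$ is dense in $F$. If there were no $\sigma$ as claimed, the sets $D_s$ for which $A \cap \pi^{-1}(D_s)$ is negligible would cover $\Omega$. By (H), one of them would contain a non-empty relatively open subset of $F \cap \Omega$. Being closed, it would then contain a non-empty relatively open subset of $F$, contrary to \eqref{support}.

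\medskip
Step 2: Suppose $N$ is not negligible. Write it as the kernel of a scheme $(B_r)$ of locally closed sets, and let $N_r$ be the union of the sets $\bigcap_{k \ge 1} B_{\tau|k}$ over all $\tau \in \N^\N$ extending $r$. Then $N_\emptyset = N$, $N_r = \bigcup_i N_{ri}$ and $N_{ri} \subseteq B_{ri}$. We construct, for all $u \in \Sigma$, compact sets $P_u \subseteq S \times \bO$ and sequences $r_u \in \Sigma$, $\sigma_u \in \N^\N$ such that $N_{r_u} \cap P_u$ is non-negligible, $r_{un}$ extends $r_u$ by one term, and
\begin{equation} \label{Pu}
P_{un} \subseteq P_u \cap B_{r_{un}} \cap \pi^{-1}(D_{\sigma_u|n}).
\end{equation}
Put $r_\emptyset = \emptyset$. Lemma \ref{lem:local} and local compactness provide $P_\emptyset$. Given $P_u$ and $r_u$, obtain $\sigma_u$ by applying Step 1 to $N_{r_u} \cap P_u$. For each $n$ there is a one-term extension $r_{un}$ of $r_u$ such that
\[
A := N_{r_{un}} \cap P_u \cap \pi^{-1}(D_{\sigma_u|n})
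\]
is non-negligible. By Lemma \ref{lem:local}, $A$ has a point all of whose neighborhoods meet $A$ in a non-negligible set. The right side of \eqref{Pu} contains $A$ and is locally compact. We take for $P_{un}$ a compact neighborhood of that point relative to it.

Now put $E^\emptyset := \bO$, $E^{un} := E^u \cap E_{\sigma_u|n}$ and
\[
Q_u := E^u \cap q^{-1}\big(q(\pi(P_u))\big).
\]
By \eqref{Pu} and Lemma \ref{lem:q}(i), $q(\pi(P_u)) \subseteq q(E^u)$. So the compact sets $Q_u$ are non-empty. For $b \in \N^\N$, \eqref{Pu} gives $\bigcap_k P_{b|k} \subseteq N$, and continuous images commute with decreasing intersections of compact sets. Therefore,
\begin{equation} \label{Qu}
Q_{un} \subseteq Q_u \cap E_{\sigma_u|n} \qquad \mbox{and} \qquad
\emptyset \neq Q_b := \bigcap_k Q_{b|k} \subseteq Y.
\end{equation}

Step 3: We use these sets to contradict (H). Put
\[
L_u := \bigcap_n E_{\sigma_u|n} \subseteq \Omega \qquad \mbox{and} \qquad Z_u := \bigcap_n D_{\sigma_u|n} \subseteq \bO \setminus Y.
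\]
Then $Z_u$ is a zero set containing $L_u$. Let $\Gamma_u \subseteq Q_u$ be the closure of the union of all $Q_b$ with $b \in \N^\N$ extending $u$. By \eqref{Qu},
\[
\Gamma_u \subseteq \Gamma_{u1} \cup \dots \cup \Gamma_{um} \cup E_{\sigma_u|m} \quad \mbox{for every } m.
\]
So each point of $\Gamma_u \setminus L_u$ lies in some $\Gamma_{un}$. By iteration, each point of $\Gamma_\emptyset \setminus \bigcup_u L_u$ lies in some $Q_b \subseteq Y$. Consequently,
\begin{equation} \label{cover}
\Gamma_\emptyset \cap \Omega \subseteq \bigcup_u L_u \subseteq \bigcup_u Z_u.
\end{equation}

The set $\Gamma_\emptyset$ meets every $Q_u$. By compactness and Zorn's lemma, it has a minimal closed subset $\Gamma$ that meets every $Q_u$. Let $W \subseteq \bO$ be an open set meeting $\Gamma$. By minimality, $\Gamma \setminus W$ misses some $Q_u$, that is, $\Gamma \cap Q_u \subseteq W$. Since $\Gamma$ meets $Q_{un}$ for all $n$, \eqref{Qu} and compactness show that $\Gamma \cap Q_u$ meets $L_u \subseteq \Omega$. Likewise, it meets $Q_b \subseteq Y$ for any $b$ extending $u$. Thus $\Gamma \cap \Omega$ and $\Gamma \cap Y$ are both dense in $\Gamma$.

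By \eqref{cover} and (H), some $Z_u$ contains a non-empty relatively open subset of $\Gamma \cap \Omega$, and hence one of $\Gamma$. But then $Z_u$ meets $Y$, which is a contradiction.
\end{proof}

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:main}, (i) $\Rightarrow$ (ii)}\\
The inequality $\hat\phi \le \phi$ on $C_b$ holds by definition. For the converse, fix $f \in C_b$ and $a < \phi(f)$. Choose a compact set $S_0 \subseteq \{z \in S : \ell_z(f) > a\}$ with non-empty interior in $S$, and take $q$ from Lemma \ref{lem:q}. For $j \in \N$, $z \in S$ and $x \in \bO$, define the trees
\[
T_j(z) := \{s : \mu_z(\bO \setminus D_{\le s}) < 1/j\} \qquad \mbox{and} \qquad R(x) := \{s : x \in D_s\}.
\]
They are Borel functions of $z$ and $x$ with values in $2^\Sigma$, since the measure of an open set is lower semicontinuous in $z$. Moreover, $R(x)$ is well-founded exactly if $x \in Y$.

We claim that for each $j$, the set $G_j := \{z \in S : T_j(z) \mbox{ is well-founded}\}$ is meager. Its complement is the kernel of a scheme of Borel sets, so it has the Baire property. If it is not meager, it therefore contains a non-meager $G_\delta$-set $G$. Then
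\[
N := \{(z,x) \in G \times \bO : R(x) \preceq T_j(z)\}
\]
is an ${\cal A}$-set with $\pi(N) \subseteq Y$. For countable $\alpha$, consider the Borel sets $D_s^\alpha := \{x : s \in R(x)^\alpha\}$. Induction on $\alpha$ shows that
\begin{equation} \label{rank}
\mu_z(\bO \setminus D^\alpha_{\le s}) < 1/j \quad \mbox{implies} \quad s \in T_j(z)^\alpha.
\end{equation}
Indeed, for $\alpha = 0$ this is the definition of $T_j(z)$. The limit step holds because $D^\alpha_{\le s}$ decreases in $\alpha$, and the successor step because $D^\alpha_{\le sn} \uparrow D^{\alpha+1}_{\le s}$ as $n \to \infty$. Now let $z \in G$ and let $\alpha$ be the rank of $T_j(z)$. Then $N_z = \bO \setminus D^\alpha_\emptyset$, and \eqref{rank} with $s = \emptyset$ yields $\mu_z(N_z) \ge 1/j$. So $N$ is not negligible. This contradicts Proposition \ref{prop:key} and proves the claim.

As $S$ is a Baire space, there is a $z \in S_0 \setminus \bigcup_j G_j$. Let $\sigma^j$ be an infinite branch of $T_j(z)$. By Lemma \ref{lem:q}(ii), the compact sets
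\[
\{z' \in S_0 : \mu_{z'}(\bO \setminus E_{\le \sigma^j|m}) \le 1/j \mbox{ for all } j \le m\}, \quad m \in \N,
\]
are non-empty. They decrease, so they have a common point $z'$. The sets $K_j := \bigcap_m E_{\le \sigma^j|m}$ are compact subsets of $\Omega$ with $\mu_{z'}(\bO \setminus K_j) \le 1/j$. Hence $\mu_{z'}$ restricts to a measure $\mu \in \car$ with the same integrals on $C_b$. It satisfies $\phi^*_{C_b}(\mu) \le c_{z'}$, and so $\hat\phi(f) \ge \ell_{z'}(f) > a$.
\qed

\section{Construction of functionals without representation}
\label{sec:neg}

{\bf Proof of Proposition \ref{prop:neg}}\\
For a sublinear $\phi$, one has $\phi^*_{C_b}(\mu) = +\infty$ as soon as $\phi(-g) < \ang{-g,\mu}$ for some $g \in C_b$.

First suppose that $\Omega$ has an open cover without a countable subcover. It generates a $\sigma$-ideal ${\cal I}$ with $\Omega \notin {\cal I}$. The essential supremum $\phi(f) := \inf\{t : \{f > t\} \in {\cal I}\}$ is increasing and sublinear, commutes with the addition of constants and has the Fatou property. Given $\mu \in \car$, choose a compact $K$ with $\mu(K^c) < 1$, an open $W \in {\cal I}$ containing $K$, and a continuous $g \colon \Omega \to [0,1]$ that is $0$ on $K$ and $1$ outside $W$. Then $\phi(-g) = -1 < \ang{-g,\mu}$.

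Now let $\Omega$ be Lindel\"of and violate (H). Then there are a non-empty closed set $F$ and continuous functions $h_k \colon \Omega \to [0,1]$ whose zero sets $Z_k$ cover $F$, with $F \cap Z_k$ nowhere dense in $F$. After passing to finite products of the $h_k$, we may assume $Z_k \subseteq Z_{k+1}$. Compact spaces satisfy (H), so $\bO \setminus \Omega$ contains a point. By \eqref{w}, there is a continuous $w \colon \Omega \to (0,1]$ with infimum $0$. For $f \in C_b$, define
\begin{align*}
m_k(f,x) &:= \sup\{f(y) : y \in \Omega,\ w(y) < h_k(x)\}, \quad x \in \Omega \setminus Z_k,\\
\phi_n(f) &:= \sup_{x \in F \setminus Z_n} \Big(\frac{f(x)}{2} + \sum_{k=1}^n \frac{m_k(f,x)}{2^{k+1}}\Big).
\end{align*}
The expression in brackets is lower semicontinuous in $x$. So its supremum does not change if $x$ is restricted to the dense subset $F \setminus Z_{n+1}$. It follows that $|\phi_{n+1}(f) - \phi_n(f)| \le 2^{-n-2}\|f\|_\infty$, and $\phi_n$ converges uniformly on bounded sets to an increasing sublinear $\phi \colon C_b \to \R$. The weights sum to one, so $\phi(f+m) = \phi(f) + m$. Each $\phi_n$ is a supremum of finitely supported measures and hence has the Fatou property. This property passes to $\phi$.

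Let $\mu \in \car$. Choose $k$ with $\mu(F \setminus Z_k) < 1/4$, and then $\delta > 0$ with $2^k \mu(\{w \le \delta\}) < 1/4$. Since $\mu$ is regular and $\Omega$ is completely regular, the indicator of a closed set has continuous majorants with almost the same integral. So there is a non-negative $g \in C_b$ with
\[
g \ge 1 \mbox{ on } F \cap \{h_k \ge \delta\}, \qquad g \ge 2^k \mbox{ on } \{w \le \delta\}, \qquad \ang{g,\mu} < 1/2.
\]
Let $n \ge k$ and $x \in F \setminus Z_n$. If $h_k(x) \ge \delta$, then $-g(x) \le -1$. Otherwise, $m_k(-g,x) \le -2^k$. All terms in the definition of $\phi_n(-g)$ are non-positive, and therefore $\phi_n(-g) \le -1/2$. Thus $\phi(-g) \le -1/2 < \ang{-g,\mu}$.
\qed

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:main}, (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i)}\\
If (ii) holds and $\phi$ is as in (iii), then $\phi^*_{C_b}(\mu) < +\infty$ for some $\mu \in \car$. Positive homogeneity gives $\ang{f,\mu} \le \phi(f)$ for all $f \in C_b$.

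The implication (iii) $\Rightarrow$ (i) follows from Proposition \ref{prop:neg} once we know that each finite measure $\mu$ on $\sigma(C_b)$ agrees on $C_b$ with a member of $\car$. Let $\nu$ be the regular measure on $\bO$ representing $f \mapsto \ang{f,\mu}$. For compact $Z \subseteq \bO \setminus \Omega$ and $w$ as in \eqref{w}, one has $\nu(Z) \le \ang{(1-w)^n,\mu} \to 0$. As the kernel of $(E_s)$, the set $\Omega$ is measurable for the completion of $\nu$. Hence $\nu$ is carried by a $\sigma$-compact subset of $\Omega$, and its restriction to $\Omega$ is the required measure.
\qed

\bigskip\noindent
{\bf Proof of Corollary \ref{cor:Souslin}}\\
The spaces in question are completely regular and hereditarily Lindel\"of, so all their closed sets are zero sets. Then (H) says that no non-empty closed set is meager in itself. This is equivalent to being hereditarily Baire, because the closure of a meager relatively open subset of a closed set is meager in itself. The first assertion now follows from Theorem \ref{thm:main}. It shows in particular that Polish spaces have the representation property. Conversely, a coanalytic subset of a Polish space with this property is hereditarily Baire by Proposition \ref{prop:neg}. By Hurewicz' theorem (\cite{H}; see Section 21.F of \cite{K}), every hereditarily Baire coanalytic set is Polish.
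\qed

\section{Derivation of sup-representations on $B_b$}
\label{sec:Borel}

{\bf Proof of Theorem \ref{thm:Borel}}\\
Condition (D), applied to $f_n = f - 1/n - 1_{K_n^c}$, gives (E). Under (C), one has $\phi(f - \delta - 1_{K_n^c}) \uparrow \phi(f-\delta)$ for every $\delta > 0$, and the real-valued convex function $\delta \mapsto \phi(f - \delta)$ is continuous on $\R$. This again gives (E).

For the other assertions we may assume $\phi \not\equiv +\infty$. By monotonicity, $\phi$ is then finite at some constant function.

\medskip
Step 1: We show that (E) implies $\phi \le \hat\phi$ on $U_b$. Let $f \in U_b$ and $a < \phi(f)$. Repeated use of (E) yields an $\varepsilon > 0$ and compact sets $K_1,K_2,\dots$ such that
\[
f_n := f - \varepsilon - \sum_{i=1}^n 1_{K_i^c} \in U_b \quad \mbox{satisfies} \quad \phi(f_n) > a \quad \mbox{for all } n \ge 0.
\]
Enlarging the sets preserves this, so we take them non-empty and increasing, and put $K_0 := \emptyset$. Similarly to \cite{CKT}, we pass to a sequence space. Let $X$ be the Banach space of all $u \in \prod_{n \ge 1} C(K_n)$ with $\|u_n\|_\infty \to 0$, normed by $\sup_n \|u_n\|_\infty$. Its dual consists of the sequences $\nu = (\nu_n)$ of regular signed measures on the $K_n$ with summable total variations. Define $J \colon C_b \to X$ by $(Jg)_n := g|_{K_n}/n$, and let
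\[
O := \{u \in X : u_n > (f - \varepsilon - n + 1)/n \mbox{ on } K_n \mbox{ for all } n\}.
\]
This set is non-empty and convex. It is open, because for $u \in O$ the lower semicontinuous functions $u_n - (f - \varepsilon - n + 1)/n$ have positive minima on $K_n$, and these tend to $1$.

If $Jg \in O$, then $g \ge f_n$ for $n \ge \|f\|_\infty + \|g\|_\infty$, as one checks on each $K_i \setminus K_{i-1}$, $i \le n$, and on $K_n^c$. Hence $\phi(g) > a$. So $O \times (-\infty,a)$ is disjoint from the non-empty convex set $\{(Jg,t) : g \in C_b,\ \phi(g) \le t\}$. By the Hahn--Banach theorem there is a non-zero pair $(\nu,\lambda) \in X^* \times \R$ with
\[
\ang{Jg,\nu} - \lambda t \le \ang{u,\nu} - \lambda t' \quad \mbox{whenever } \phi(g) \le t,\ u \in O,\ t' < a.
\]
Since $t$ and $u$ can be increased at will, $\lambda$ and all $\nu_n$ are non-negative. The measure $\mu(A) := \sum_n \nu_n(A \cap K_n)/n$ belongs to $\car$, and $\ang{Jg,\nu} = \ang{g,\mu}$. As $f$ is upper semicontinuous and $\nu_n$ is regular, there are $u_n \in C(K_n)$ with $f - \varepsilon < n u_n \le \|f\|_\infty$ on $K_n$ for which $\ang{u_n,\nu_n}$ is arbitrarily close to $\ang{f-\varepsilon,\nu_n}/n$. Such sequences $(u_n)$ lie in $O$. Therefore,
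\begin{equation} \label{sep}
\ang{g,\mu} - \lambda \phi(g) \le \ang{f - \varepsilon,\mu} - \lambda a \quad \mbox{for all } g \in C_b \mbox{ with } \phi(g) < +\infty.
\end{equation}
If $\lambda > 0$, then $\phi^*_{C_b}(\mu/\lambda) \le \ang{f,\mu/\lambda} - a$, and so $\hat\phi(f) \ge a$.

If $\lambda = 0$, then $\mu \neq 0$. Taking $g = f$ in \eqref{sep} shows that this cannot happen when $f \in C_b$ and $\phi(f) < +\infty$. Applying the argument to one such function, we obtain a $\mu_0 \in \car$ with $\phi^*_{C_b}(\mu_0) < +\infty$. For general $f$ and $\lambda = 0$, \eqref{sep} now gives
\[
\hat\phi(f) \ge \ang{f,\mu_0 + t\mu} - \phi^*_{C_b}(\mu_0 + t\mu) \ge \ang{f,\mu_0} - \phi^*_{C_b}(\mu_0) + t \varepsilon \mu(\Omega)
\]
for all $t > 0$, so that $\hat\phi(f) = +\infty$.

\medskip
Step 2: We show that (F) implies $\phi(f) \le \hat\phi(f)$ for every $f \in B_b$ whose level sets $\{f \ge t\}$ are K-analytic. This covers $U_b$, since closed subsets of K-analytic spaces are K-analytic. On a Souslin space it covers $B_b$, since Borel subsets of Souslin spaces are Souslin.

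The functions $2^{-n}\lfloor 2^n f \rfloor$ increase to $f$, and their level sets are level sets of $f$. So we may assume that $f$ takes finitely many values $a_1 < \dots < a_M$. Write $\{f \ge a_i\} = p_i(P_i)$ with $p_i$ continuous, $P_i \subseteq \N^\N \times L_i$ closed and $L_i$ compact Hausdorff. The topological sum $P$ of the $P_i$ is completely regular, K-analytic and \v{C}ech-complete, so it satisfies (H). The maps $p_i$ combine to a continuous surjection $p \colon P \to \Omega$. Define
\[
\psi(u) := \inf\{\phi(h) : h \in B_b,\ h \circ p \ge u\}, \quad u \in C_b(P).
\]
Then $\psi$ is increasing and convex, and $\psi(u) \ge \phi(\inf u) > -\infty$.

To see that $\psi$ is continuous from below, let $u_n \uparrow u$ and $\psi(u_n) < a$ for all $n$. Choose $h_n \in B_b$ with $h_n \circ p \ge u_n$ and $\phi(h_n) < a$. Then $h_n \ge \inf u_1$, and after truncation, $h_n \le \sup u$. The function $h := \liminf_n h_n \in B_b$ satisfies $h \circ p \ge u$, and (F) gives
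\[
\psi(u) \le \phi(h) = \lim_n \phi\Big(\inf_{m \ge n} h_m\Big) \le a.
\]

Let $v \in C_b(P)$ equal $a_i$ on $P_i$. Then $h \circ p \ge v$ if and only if $h \ge f$. Hence $\psi(v) = \phi(f)$ and $v \le f \circ p$. Similarly, $\psi(g \circ p) = \phi(g)$ for $g \in C_b$. For a finite regular measure $\nu$ on $P$, the image $\mu := \nu \circ p^{-1}$ belongs to $\car$, and it follows that
\[
\ang{v,\nu} - \psi^*_{C_b(P)}(\nu) \le \ang{f,\mu} - \phi^*_{C_b}(\mu) \le \hat\phi(f).
\]
By Theorem \ref{thm:main}, the supremum of the left side over $\nu$ is $\psi(v) = \phi(f)$.

\medskip
Step 3: Under (E) or (F) we now have $\phi \le \hat\phi$ on $U_b$. Since $\hat\phi \le \phi$ on $C_b$ and $\hat\phi$ is increasing, \eqref{three} follows. Next, $\phi^*_{C_b} \le \phi^*_{U_b}$ always holds, and the reverse inequality is equivalent to $\hat\phi \le \phi$ on $U_b$. So \eqref{conj} holds if and only if $\phi = \hat\phi$ on $U_b$. Finally, $\hat\phi$ is lower regular because every integral with respect to a regular measure is; see Remarks 1.9 of \cite{CKT}. Hence $\phi = \hat\phi$ on $U_b$ if and only if $\phi_r = \hat\phi$ on $B_b$.
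\qed

\bigskip\noindent
{\bf Proof of Corollary \ref{cor:iff}}\\
The case $\phi \equiv +\infty$ is trivial. Otherwise, suppose \eqref{rep} holds. Then $\hat\phi \colon B_b \to \R \cup \{+\infty\}$ is increasing, convex and lower regular, and by monotone convergence it is continuous from below. It also satisfies (E). Indeed, for $f \in U_b$, take a maximizing sequence $(\mu_j)$ in the definition of $\hat\phi(f)$ and increasing compact sets $K_n$ such that $\mu_j(K_n^c) \to 0$ for every $j$. Moreover, $\phi = \hat\phi$ on $B_b$ implies \eqref{conj}, as in Step 3 above. This proves the necessity of all the conditions.

Sufficiency follows from Theorem \ref{thm:Borel}. In the last assertion of (ii), it gives $\phi \le \hat\phi = \phi_r \le \phi$ on $B_b$.
\qed

\end{document}
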